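\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ct}{\CC[[t]]}
\newcommand{\ot}{\otimes}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\D}{\Delta}
\newcommand{\e}{\epsilon}
\newcommand{\para}[1]{\par\vspace{4mm}\noindent{\bf #1}\ }
\newcommand{\remark}{\par\medskip\noindent{\bf Remark: }}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\epf}{\hfill$\Box$\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf{\Large THE QUANTUM JACOBI IDENTITY}\\[4mm]
{\large AND THE LIE CORRESPONDENCE FOR QUANTUM GROUPS}}\\[10mm]
{\bf ABSTRACT}
\end{center}
\begin{quote}
We give axioms for quantum Lie algebras. They are identities in at most
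three arguments, they have the same form in all Cartan types, and they do
not include the Yang--Baxter equation. The Jacobi identity acquires one new
term, built from the Killing form. For every simple complex Lie algebra $g$
we prove that the solutions which deform $g$ correspond bijectively, with
the same isomorphisms, to the Hopf algebra deformations of $U(g)$ over
$\Ct$. In particular every solution integrates to a quantum group, and the
quantum group is recovered from the quantum Lie bracket alone. For
$\LL_q(sl_n)$ we compute the constants in the Jacobi identity.
\end{quote}

\para{1.}
A continuous symmetry of a classical system is specified by finitely many
structure constants. Antisymmetry and the Jacobi identity tell us which
constants are allowed, and from them one recovers the enveloping algebra.
The symmetries of quantum integrable systems were instead discovered directly
as deformed enveloping algebras $U_q(g)$ \cite{Dri85,Jim85}. Delius and
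H\"uffmann \cite{DH} found deformations $\LL_q(g)$ of the Lie algebras
inside them, and together with Gould and Zhang \cite{DHGZ} they computed the
structure constants for $gl_n$ and $sl_n$.

That definition presupposes the quantum group. It was left open in
\cite{DG,Del} to find a Jacobi identity for these algebras, to define them by
axioms, and to pass from them back to the quantum group. In this paper we
solve these problems for every simple $g$. The solution covers all formal
deformations of the Hopf algebra $U(g)$, including the multiparameter,
Belavin--Drinfeld and Jordanian ones.

\para{2.}
Throughout, $g$ is a finite dimensional simple complex Lie algebra and
$\Gamma$ is its automorphism group, which is reductive. We write
$\mu_0(x\ot y)=[x,y]$ for the bracket, $B_0(x\ot y)=\langle x,y\rangle$ for
the Killing form, and $f(x,y,z)=\langle[x,y],z\rangle$. The Killing form
identifies tensors with multilinear forms, factor by factor. The flip of two
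factors is $P$, and $x\wedge y=x\ot y-y\ot x$. For $x,y,z,w\in g$ the capitals
$X,Y,Z,W$ stand for $\ad x,\ad y,\ad z,\ad w$. Elements of $U(g)^{\ot k}$ act
on $g^{\ot k}$ through the adjoint representation. Tensor products over $\Ct$
are $t$-adically completed.

\begin{definition}
A \underline{quantization} of $U(g)$ is a topologically free Hopf algebra $U$
over $\Ct$ such that $U/tU\cong U(g)$ as Hopf algebras. Its
\underline{adjoint action} is $x\circ y=\sum x_{(1)}\,y\,S(x_{(2)})$.
\end{definition}
The Drinfeld--Jimbo algebra $U_q(g)$ with $q=e^t$ is the main example.

\para{3.}
The following definition mentions neither a Hopf algebra nor a root system.

\begin{definition}\label{def}
A \underline{quantum Lie algebra} is a free $\Ct$-module $L$ of finite rank
with a bracket $\mu:L\ot L\to L$, $\mu(x\ot y)=[x\circ y]$, for which there
exist a bilinear form $B$, nondegenerate modulo $t$, operators
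$\sigma,\sigma'$ on $L\ot L$ and scalars $c,\lambda$ with
$\sigma\equiv\sigma'\equiv P$, $c\equiv1$, $\lambda\equiv0\pmod t$, such that
the following hold.
\begin{enumerate}
\item[\rm(Q1)] Antisymmetry: $\ \sigma^2=1$ and $\mu\sigma=-\mu$.
\item[\rm(Q2)] Invariance: $\ B([x\circ y],z)=B(x,[y\circ z])$.
\item[\rm(Q3)] Jacobi identity: writing $\sigma(x\ot y)=\sum y'\ot x'$,
\begin{align*}
&[x\circ[y\circ z]]-\sum[y'\circ[x'\circ z]]\\
&\qquad=c\,[[x\circ y]\circ z]
+\lambda\Big(x\,B(y,z)-\sum y'\,B(x',z)\Big).
\end{align*}
\item[\rm(Q4)] Crossing: $\ \sigma\sigma'=\sigma'\sigma$ and
\[
(1\ot B)(\sigma\ot1)=(B\ot1)(1\ot\sigma'),\quad
(B\ot1)(1\ot\sigma)=(1\ot B)(\sigma'\ot1).
\]
\end{enumerate}
An \underline{isomorphism} is a $\Ct$-linear bijection preserving the bracket.
We say that $L$ \underline{deforms} $g$ if $L/tL\cong g$.
\end{definition}
Modulo $t$ these are the axioms of a Lie algebra with an invariant form.
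The operator $\sigma'$ is determined by $\sigma$ and $B$. We do not ask that
$\sigma$ satisfy the braid relation or that it be natural with respect to
$\mu$.

\begin{theorem}\label{main}
Let $g$ be a finite dimensional simple complex Lie algebra.

\noindent a) Every quantization $U$ of $U(g)$ contains a $\circ$-submodule
$\LL(U)$ which reduces to $g\subset U(g)$ modulo $t$ and which is a quantum Lie
algebra deforming $g$ under $[x\circ y]=x\circ y$. Every Hopf algebra
isomorphism $U\to U'$ maps $\LL(U)$ onto $\LL(U')$.

\noindent b) Every quantum Lie algebra deforming $g$ is isomorphic to $\LL(U)$
for some quantization $U$.

\noindent c) Every isomorphism $\LL(U)\to\LL(U')$ extends uniquely to a Hopf
algebra isomorphism $U\to U'$.

\noindent d) The bracket of $\LL(U)$ determines $\sigma$, and it determines
$B$ up to a factor. The universal Hopf algebra preserving $\mu$ and $B$ is a
flat deformation of $\CC[\Gamma]$, and $U$ is its algebra of distributions at
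the identity.
\end{theorem}

The main point is b), the analogue of Lie's third theorem, which is proved in
paragraphs 7 to 9. We construct $\LL(U)$ in paragraph 6 and prove the remaining
statements in paragraphs 10 and 11. In paragraph 12 we show that $\LL(U_q(g))$
is isomorphic to the algebra $\LL_q(g)$ of \cite{DH,DHGZ}.

\remark
The earlier axioms of Gurevich \cite{Gur} assume an involutive solution of the
Yang--Baxter equation, and so describe the triangular case. Those of
Woronowicz \cite{Wor} and Majid \cite{Maj} also assume a braiding, and for
$U_q(g)$ their solutions do not have the dimension of $g$. Donin and Gurevich
\cite{DoG} defined brackets of the right dimension without a Jacobi identity.
Lyubashenko and Sudbery \cite{LS} obtained a Jacobi identity for a bracket on
$sl_n$ which for $n\ge3$ differs from that of \cite{DHGZ}. Donin \cite{Don}
showed that a presentation of $U_q(g)$ by quadratic-linear relations is
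possible only for $sl_n$. Vybornov \cite{Vyb} proposed a Jacobi identity in
categorical terms, and Morrison, Snyder and Thurston \cite{MST} found one for
the exceptional series which involves the R-matrix. We know of no earlier
axioms which hold for all $U_q(g)$ and for which a converse has been proved.

\para{4.}
We need some facts about $g\ot g$. Let $x_a,x^a$ be dual bases of $g$, with
repeated indices summed, and put
\[
\Omega=x_a\ot x^a,\qquad m(x\ot y)=XY,\qquad
\delta(w)=[w,x_a]\ot x^a,\qquad \Pi=\delta\mu_0 .
\]
The Casimir element $x_ax^a$ acts as $1$ on $g$, as $2+2\Omega$ on $g^{\ot2}$
and as $3+2(\Omega_{12}+\Omega_{13}+\Omega_{23})$ on $g^{\ot3}$. Invariance of
the Killing form and the Jacobi identity give, for $u\in g\ot g$,
\begin{gather}
\langle m(u)z,w\rangle=-\langle\Omega u,w\ot z\rangle,\qquad
\langle\mu_0u,w\rangle=-\langle u,\delta w\rangle,\label{adj}\\
\mu_0\delta=1,\qquad \Omega(1-P)=-\Pi .\label{ihx}
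\end{gather}
Thus $\Lambda^2g=\delta(g)\oplus\Lambda_0$, where
$\Lambda_0=\Lambda^2g\cap\ker\mu_0$. The structure of $\Lambda_0$ is well known
\cite{Kos}, but we include the short argument.

\begin{lemma}\label{square}
a) $\ker m=\ker\Omega=\Lambda_0$. Hence $m$ maps $S^2g$ bijectively onto the
symmetric operators on $g$, and these are spanned by the squares $X^2$.

\noindent b) $\Lambda_0$ vanishes for $g=sl_2$. Otherwise it is an irreducible
$\Gamma$-module not isomorphic to $g$. The $\Gamma$-modules $\Lambda^2g$ and
$S^2g$ have no common constituent.
\end{lemma}
\pf
By (\ref{adj}) and (\ref{ihx}), $\ker m=\ker\Omega\supset\Lambda_0$. Let
$\theta$ be the highest root, normalize $(\theta,\theta)=2$, and let $\rho$ be
half the sum of the positive roots. A highest weight of $g\ot g$ has the form
$\theta+\beta$ with $\beta$ a root or zero. Comparing Casimir eigenvalues,
$\Omega$ vanishes on its isotypic component exactly when
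\[
2-(\beta,\beta)+2(\theta-\beta,\rho)=2(\theta,\beta).
\]
This fails for $\beta=\theta$. For $\beta\ne\theta$ the left side is positive,
so $(\theta,\beta)=1$ and $\alpha=\theta-\beta$ is a positive root of the same
length as $\beta$. The equation becomes $2(\alpha,\rho)=(\alpha,\alpha)$, which
says that $\alpha$ is simple. The weight space of weight $2\theta-\alpha$ is
then spanned by $e_\theta\ot e_\beta$ and $e_\beta\ot e_\theta$. Their sum lies
in the module generated by $e_\theta\ot e_\theta$, and their difference is a
highest weight vector in $\Lambda_0$. This proves a).

It also shows that $\Lambda_0$ is a sum of full isotypic components of
$g\ot g$, with one irreducible summand for each simple root $\alpha$ with
$(\theta,\alpha)=1$. There is no such root for $sl_2$. There are two for $sl_n$,
$n\ge3$, exchanged by the diagram automorphism, and one in all other cases.
Finally, it is classical that $g$ occurs in $S^2g$ only for $sl_n$, $n\geq3$,
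and then once, through the form ${\rm tr}(xyz+yxz)$. This form changes sign
under the automorphism $x\mapsto-x^T$.
\epf

By b), every $\Gamma$-invariant operator on $g\ot g$ commutes with $P$, and
every $\Gamma$-invariant map $g\ot g\to g$ is a multiple of $\mu_0$. The
$\Gamma$-invariant maps $\Lambda^2g\ot g\to g$ are spanned by
$\mu_0(\mu_0\ot1)$ and $1\ot B_0$, which are independent unless $g=sl_2$.

\begin{lemma}\label{vanish}
a) An operator $T$ on $g$ which anticommutes with every $X$ is zero.

\noindent b) For $r\in\Lambda^2g$ the product $\mu_0r:g\ot g\to g$ is
commutative, and it vanishes only if $r=0$.

\noindent c) If $\varphi\in\Lambda^3g$ satisfies $\varphi(u,v,[u,v])=0$ for all
$u,v\in g$, then $\varphi=0$.
\end{lemma}
\pf
a) $T$ both commutes and anticommutes with $[X,Y]=\ad[x,y]$. So it kills
$[[g,g],g]=g$.

b) We have $\mu_0rP=-\mu_0Pr=\mu_0r$ and
$\mu_0r(x\ot y)=-m((X\ot1)r)\,y$. If this vanishes, then $(X\ot1)r$ is
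antisymmetric for all $x$ by Lemma \ref{square}. This says that $r$, viewed as
a skew operator, anticommutes with every $X$.

c) Polarization gives $\varphi(u,v,[u,w])+\varphi(u,w,[u,v])=0$. Let $u$ be a
regular element of a Cartan subalgebra on which the roots take distinct
values. For $v,w$ of weights $\alpha,\beta$ we get
$(\beta(u)-\alpha(u))\varphi(u,v,w)=0$. Root spaces are one dimensional, so
$\varphi(u,v,w)=0$ whenever $\beta\ne0$. Hence $\varphi(u,v,[u,w])=0$ for all
$v,w$, and by density for all $u$.

Fix $v$ and define a skew operator by $\langle Tu,w\rangle=\varphi(u,v,w)$.
Then $[Tu,u]=0$, so $f(Tu,w,z)=f(u,Tw,z)$. By the cyclic symmetry of $f$ this
also equals $f(u,w,Tz)$. Thus $[u,Tw]=-T[u,w]$, and $T=0$ by a).
\epf

\para{5.}
We describe quantizations by twists. Everything in this paragraph is due to
Drinfeld, and we quote two of his results.

The first \cite[Prop.~2.2]{Dri89} concerns the cobar complex of $U(g)$. It has
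terms $(\ker\e)^{\ot k}$, and its differential begins with
\[
\partial b=\D b-b\ot1-1\ot b,\qquad
\partial j=(\D\ot1)j+j\ot1-(1\ot\D)j-1\ot j .
\]
The subspace $\Lambda^kg$ consists of cocycles and maps isomorphically onto the
$k$-th cohomology.

The second \cite[\S5]{Dri90} is the existence of an even associator. This is
the exponential $\Phi(a,b)=1+\frac1{24}[a,b]+\cdots$ of a Lie series with terms
of even degree, which satisfies $\Phi(b,a)=\Phi(a,b)^{-1}$ and the pentagon
and hexagon equations. We put
\[
\Phi_s=\Phi(\hbar\Omega_{12},\hbar\Omega_{23})=1+s\varphi_0+O(s^2),
\qquad s=\hbar^2 .
\]
Here $\varphi_0=\frac1{24}[\Omega_{12},\Omega_{23}]$ spans the invariants in
$\Lambda^3g$. The series $\Phi_s$ is $\Gamma$-invariant, and reversing its three
factors inverts it.

By a \underline{pair} $(s,J)$ we mean $s\in t\,\Ct$ together with
$J\in U(g)^{\ot2}[[t]]$ such that $J\equiv1\pmod t$ and
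$(\e\ot1)J=(1\ot\e)J=1$. Set
\begin{gather*}
J_L=(\D\ot1)(J)\,(J\ot1),\qquad J_R=(1\ot\D)(J)\,(1\ot J),\\
\D_J=J^{-1}\D(\cdot)J,\qquad \Phi_{s,J}=J_R^{-1}\Phi_sJ_L .
\end{gather*}
Then $(U(g)[[t]],\D_J,\Phi_{s,J})$ is a quasi-bialgebra. We call the pair a
\underline{twist} if $\Phi_{s,J}=1$. In that case $U_J=(U(g)[[t]],\D_J)$ is a
quantization.

If $\Phi_{s,J}\equiv1+t^n\varphi\pmod{t^{n+1}}$ with $n\geq1$, the pentagon
equation says that $\varphi$ is a $3$-cocycle. Changing $J$ by $t^nj$ and $s$ by
$kt^n$ has the effect
\begin{equation}\label{move}
\varphi\ \longmapsto\ \varphi+\partial j+k\varphi_0 .
\end{equation}

Every quantization $U$ is isomorphic to some $U_J$. Indeed, by Whitehead's
lemmas $U\cong U(g)[[t]]$ as an algebra, with coproduct $\D_J$ for some
$J\equiv1$. The elements $(\e\ot1)J$ and $(1\ot\e)J$ are central and can be
normalized to $1$. Since $\D_J$ is coassociative, $\Phi_{s,J}$ commutes with the
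iterated coproduct for any $s$. Its leading term $\varphi$ is therefore
$g$-invariant, and (\ref{move}) removes it with an invariant $j$. Replacing $J$
by $(1+t^nj)J$ does not alter $\D_J$, so induction on $n$ produces a twist.

\para{6.}
We now construct the quantum Lie algebra. Let $V=g[[t]]$. For an invertible
operator $\Phi$ on $V^{\ot3}$ consider the identities
\begin{gather}
\sigma^2=1,\quad \mu\sigma=-\mu,\quad \sigma\sigma'=\sigma'\sigma,\qquad
B(\mu\ot1)=B(1\ot\mu)\Phi,\label{P2}\\
\Big(\mu(1\ot\mu)\Phi-\tfrac c2\,\mu(\mu\ot1)-\lambda(1\ot B)\Phi\Big)
\big((1-\sigma)\ot1\big)=0,\label{P3}\\
(1\ot B)\Phi(\sigma\ot1)=(B\ot1)\Phi^{-1}(1\ot\sigma')\Phi,\label{P4}\\
(B\ot1)\Phi^{-1}(1\ot\sigma)\Phi=(1\ot B)\Phi(\sigma'\ot1).\label{P5}
\end{gather}
For $\Phi=1$ they are (Q1)--(Q4).

They hold for $(\mu,B,\sigma,\Phi)=(\mu_0,B_0,P,\Phi_s)$, with suitable series
$c(s)$, $\lambda(s)$ and $\sigma'(s)$ whose constant terms are $1$, $0$ and $P$.
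To see this, note first that $f\Omega_{12}=f\Omega_{23}=-\frac12f$ and
$\Phi(a,a)=1$, so $f\Phi_s=f$. This is the last equation in (\ref{P2}). Next,
the restriction of $\mu_0(1\ot\mu_0)\Phi_s-\frac12\mu_0(\mu_0\ot1)$ to
$\Lambda^2g\ot g$ is $\Gamma$-invariant and divisible by $s$. By Lemma
\ref{square} and Nakayama's lemma it is a combination of $\mu_0(\mu_0\ot1)$ and
$(1\ot B_0)\Phi_s$ with coefficients in $s\,\CC[[s]]$. This is (\ref{P3}).
Equation (\ref{P4}) has a unique solution $\sigma'(s)$ because $B_0$ is
nondegenerate. The solution is $\Gamma$-invariant, so it commutes with $P$.
Reversing the three factors then turns (\ref{P4}) into (\ref{P5}).

For any pair $(s,J)$ define
\[
\mu_J=\mu_0J,\qquad B_J=B_0J,\qquad \sigma_J=J^{-1}PJ,\qquad
\sigma'_J=J^{-1}\sigma'(s)J .
\]
These satisfy (\ref{P2})--(\ref{P5}) with $\Phi=\Phi_{s,J}$. Indeed, since
$\mu_0,B_0,P,\sigma'(s)$ are $g$-invariant, each term with three arguments is the
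corresponding term for $J=1$ multiplied on the right by $J_L$. For example
$\mu_J(1\ot\mu_J)\Phi_{s,J}=\mu_0(1\ot\mu_0)\Phi_sJ_L$. So for a twist,
$V_J=(V,\mu_J)$ is a quantum Lie algebra deforming $g$.

To embed it into $U_J$ write $J=\sum J'\ot J''$, denote the classical adjoint
representation by a dot, and put
\[
\iota_J(x)=\sum(J'\cdot x)\,J''\in U_J,\qquad x\in V .
\]
Multiplication $g\ot U(g)\to U(g)$ is a module map for the adjoint
representation on $g$ and the left regular one on $U(g)$. Composing it with $J$
gives $u\,\iota_J(x)=\sum\iota_J(u_{(1)}\cdot x)\,u_{(2)}$ for the coproduct
$\D_J$. Therefore
\[
u\circ\iota_J(x)=\iota_J(u\cdot x),\qquad
\iota_J(x)\circ\iota_J(y)=\iota_J\big(\mu_J(x\ot y)\big).
\]
Modulo $t$, $\iota_J$ is the inclusion of $g$. We define $\LL(U_J)=\iota_J(V)$.
It will be shown in paragraph 10 that this depends only on the Hopf algebra.

\para{7.}
We turn to part b). Let $(L,\mu,B,\sigma,\sigma',c,\lambda)$ satisfy Definition
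\ref{def} and deform $g$. We identify $L$ with $V$ and rescale $B$ so that
$\mu\equiv\mu_0$ and $B\equiv B_0\pmod t$. Suppose that we have a pair with
\begin{equation}\label{ind}
\Phi_{s,J}\equiv1,\qquad(\mu,B,\sigma)\equiv(\mu_J,B_J,\sigma_J)\pmod{t^n}.
\end{equation}
For $n=1$ the pair $(0,1)$ will do. We show that (\ref{ind}) can be improved
from $n$ to $n+1$ by changes of order $t^n$ in $s$, in $J$, in the
identification $L=V$ and in the scale of $B$. The limit is then a twist with
$L\cong V_J$.

Write $\Phi_{s,J}\equiv1+t^n\varphi\pmod{t^{n+1}}$. By (\ref{move}) we may assume
that $\varphi$ lies in $\Lambda^3g$ and has no invariant component. This
$\varphi$ is the obstruction to coassociativity, and we must show that the axioms
force it to vanish.

By (Q4) and (\ref{P4}), also $\sigma'\equiv\sigma'_J\pmod{t^n}$. Let
$\dot\mu,\dot B,\dot\sigma,\dot\sigma'$ be the coefficients of $t^n$ in
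$\mu-\mu_J$, $B-B_J$, $\sigma-\sigma_J$, $\sigma'-\sigma'_J$. Put
\begin{gather*}
M_xy=\dot\mu(x\ot y),\qquad F(x,y,z)=\langle M_xy,z\rangle,\\
\{A_1,A_2,A_3\}=f\big((A_1\ot A_2\ot A_3)\varphi\big)
\quad\text{for operators $A_i$ on $g$.}
\end{gather*}
The last expression is symmetric in the $A_i$, since $f$ and $\varphi$ are both
alternating. Subtracting (\ref{P2}) and (\ref{P3}) from the axioms and taking the
coefficient of $t^n$, we find
\begin{gather}
\dot\sigma P=-P\dot\sigma,\qquad \mu_0\dot\sigma=-\dot\mu(1+P),\qquad
[P,\dot\sigma'-\dot\sigma]=0,\label{L1}\\
F(x,y,z)-F(y,z,x)+\dot B([x,y],z)-\dot B(x,[y,z])=\{X,Y,Z\},\label{L2}\\
\langle G(x,y)z,w\rangle=\{WY,X,Z\}-\{WX,Y,Z\}+N(x,y,z,w),\label{L3}
\end{gather}
where
\[
G(x,y)=[X,M_y]-[Y,M_x]-M_{[x,y]}-\tfrac12\ad\dot\mu(x\wedge y)
-\tfrac12m\big(\dot\sigma(x\wedge y)\big).
\]
The term $N$ appears because $c,\lambda$ need not equal $c(s),\lambda(s)$. It is
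$\Gamma$-invariant. Indeed, with the constants $c,\lambda$ of $L$, the left side
of (\ref{P3}) for $(s,J)$ is a $\Gamma$-invariant series times $J_L$, and it
vanishes modulo $t^n$ by (\ref{ind}) and (Q3).

Equations (\ref{P4}) and (\ref{P5}) give two more linear equations, which we need
only when $\varphi=0$ and $\dot B=0$. Put
$\Sigma(w,x,y,z)=\langle\dot\sigma(x\ot y),w\ot z\rangle$, and define $\Sigma'$
likewise from $\dot\sigma'$. The equations then read
\begin{equation}\label{L4}
\Sigma(w,x,y,z)=\Sigma'(x,y,z,w),\qquad \Sigma(x,y,z,w)=\Sigma'(w,x,y,z).
\end{equation}

The whole system is linear in
$(\varphi,N,\dot\mu,\dot B,\dot\sigma,\dot\sigma')$ and $\Gamma$-equivariant. It
has the following solutions with $\varphi=N=0$, which we call trivial:
\begin{equation}\label{triv}
\begin{aligned}
\dot\mu&=\mu_0(T\ot1+1\ot T)-T\mu_0+\mu_0r,\\
\dot B&=B_0(T\ot1+1\ot T)+kB_0+B_0r,\qquad
\dot\sigma=\dot\sigma'=Pr-rP .
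\end{aligned}
\end{equation}
Here $T\in{\rm End}\,g$, $k\in\CC$ and $r\in\Lambda^2g$. They arise from a change
of basis, a rescaling of $B$, and a change of $J$ by the cocycle $r$.

\begin{proposition}\label{key}
In any solution in which $N$ is $\Gamma$-invariant and $\varphi\in\Lambda^3g$ has
no invariant component, $\varphi=0$ and $(\dot\mu,\dot B,\dot\sigma)$ has the form
{\rm(\ref{triv})}.
\end{proposition}
This completes the induction. We replace $J$ by $J(1+t^nr)$, transport the
structure of $L$ along $1+t^nT$ and multiply $B$ by $1-kt^n$, adjusting $\lambda$
accordingly. Then (\ref{ind}) holds modulo $t^{n+1}$. The proposition is proved in
the next two paragraphs.

\para{8.}
We first show that the obstruction vanishes. The $\Gamma$-invariant component of
a solution is again a solution. By Lemma \ref{square} and (\ref{L1}) it has
$\dot\mu\in\CC\mu_0$, $\dot B\in\CC B_0$ and $\dot\sigma=0$, which is of the form
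(\ref{triv}). Subtracting it we may assume $N=0$. We are also free to subtract
trivial solutions.

Setting $x=y=z$ in (\ref{L2}) gives $\{X,X,X\}=0$, and hence $\{X,Y,Z\}=0$. By a
choice of $T$ we make $\dot B$ antisymmetric. The cyclic sum of (\ref{L2}) then
says that $\dot B$ is a Lie algebra $2$-cocycle, so
$\dot B(x,y)=\langle v,[x,y]\rangle$ for some $v\in g$. For $r\in\Lambda^2g$ we
have
\begin{equation}\label{Br}
B_0r(x\ot y)=-\langle x,m(r)y\rangle=\tfrac12\langle\mu_0(r),[x,y]\rangle,
\end{equation}
where $\mu_0(r)\in g$ is the value of $\mu_0$ on $r$. Using $r=2\delta(v)$ we
achieve $\dot B=0$.

Now $F$ is cyclically symmetric by (\ref{L2}). So $F=\psi+d$ with $\psi$
alternating and $d$ totally symmetric. Correspondingly $M_x=\Psi_x+D_x$ with
$\Psi_x$ skew and $D_x$ symmetric. Since $\dot\sigma(x\wedge y)\in S^2g$, the skew
part of the operator $G(x,y)$ is
\[
[X,\Psi_y]-[Y,\Psi_x]-\Psi_{[x,y]}-\ad(\Psi_xy).
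\]
Applied to $z$ and paired with $w$, this is the Chevalley--Eilenberg differential
$(d_{CE}\psi)(x,y,z,w)$, which is alternating in all four arguments. Therefore
$\langle G(x,y)y,x\rangle=\langle G(x,y)x,y\rangle$, and (\ref{L3}) yields an
equation for $\varphi$ alone:
\begin{equation}\label{sect}
\{XY,X,Y\}-\{X^2,Y,Y\}+\{YX,Y,X\}-\{Y^2,X,X\}=0 .
\end{equation}

The invariance of $f$ means that
\[
\{WA_1,A_2,A_3\}+\{A_1,WA_2,A_3\}+\{A_1,A_2,WA_3\}=0 .
\]
Used once it gives $2\{XY,X,Y\}=-\{X^2,Y,Y\}$, so that (\ref{sect}) becomes
\[
\{X^2,Y,Y\}+\{Y^2,X,X\}=0.
\]
Used twice it gives $2\{A,Y,Y\}=\{Y^2A,1,1\}-2\{A,Y^2,1\}$. Hence
\[
\{AA'+A'A,1,1\}=4\{A,A',1\}
\]
for $A=X^2$ and $A'=Y^2$. By Lemma \ref{square}a) this holds for all symmetric
operators $A,A'$. Taking $A'=1$ shows that $\{A,1,1\}=0$ for symmetric $A$. The
left side therefore vanishes, and so does $\{A,A',1\}$. For
$A=\langle u,\cdot\rangle u$ and $A'=\langle v,\cdot\rangle v$ this says
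$\varphi(u,v,[u,v])=0$. By Lemma \ref{vanish}c), $\varphi=0$.

\para{9.}
It remains to show that the solution is trivial. We now have $G=0$. Its skew part
gives $d_{CE}\psi=0$. Since $H^3(g,\CC)=\CC f$, the form $\psi$ is a multiple of
$f$ plus the variation of $f$ under a skew operator. It is thus removed by a
trivial solution with $r=0$ and $\dot B=0$, and we may assume $M_x=D_x$.

By Lemma \ref{square}a) there is a unique linear map $e:g\to S^2g$ with
$m(e(x))=D_x$. Let $E(x,y,z)=\langle e(x),y\ot z\rangle$. As tensors,
$P_{23}E=E$ and $\Omega_{23}E=-d$ by (\ref{adj}). As $m$ is equivariant and
injective on $S^2g$, the equation $G=0$ becomes
\begin{equation}\label{sig}
\dot\sigma(x\wedge y)=2\big(x\cdot e(y)-y\cdot e(x)-e([x,y])\big).
\end{equation}

The relation $\dot\sigma P=-P\dot\sigma$ says that $\Sigma$ changes sign when its
four arguments are reversed. By (\ref{L4}) so does $\Sigma'$. Hence
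$\dot\sigma'-\dot\sigma$ anticommutes with $P$. By (\ref{L1}) it also commutes
with $P$, so $\dot\sigma'=\dot\sigma$ and $\Sigma$ is cyclically symmetric. In
particular $\Sigma(w,x,y,z)=-\Sigma(x,w,z,y)$, that is, $\dot\sigma$ is a skew
operator on $g\ot g$.

We derive two equations for $E$. By (\ref{adj}) and (\ref{L1}),
\[
\langle\dot\sigma\delta(w),y\ot z\rangle
=\langle\mu_0\dot\sigma(y\ot z),w\rangle=-2d(w,y,z).
\]
On the other hand $\delta(w)=\frac12[w,x_a]\wedge x^a$, and (\ref{sig}) gives
\[
\dot\sigma\delta(w)=2\,x^a\cdot e([x_a,w])-e(w).
\]
As a tensor the right side is $-2(\Omega_{12}+\Omega_{13})E-E$. Comparing the two
results,
\begin{equation}\label{cas}
2(\Omega_{12}+\Omega_{13}+\Omega_{23})E=-E .
\end{equation}
So $E$ is an eigenvector of the Casimir element with eigenvalue $2$.

The cyclic symmetry of $\Sigma$ gives
$\langle\dot\sigma(x\wedge y),y\ot y\rangle=0$. By (\ref{sig}) this reads
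\[
2E(y,[x,y],y)+E([x,y],y,y)=0,
\]
which says that the cubic polynomial $E(y,y,y)$ is $g$-invariant. It also has
Casimir eigenvalue $2$, so it vanishes:
\begin{equation}\label{cyc}
E+P_{12}E+P_{13}E=0 .
\end{equation}

As $d$ is totally symmetric, $\Omega_{12}P_{13}E=P_{13}\Omega_{23}E=-d$. Hence
$\Omega_{12}(1+P_{12})E=d$ by (\ref{cyc}), while
$\Omega_{12}(1-P_{12})E=-\Pi_{12}E$ by (\ref{ihx}). Adding these, and then
applying $P_{23}$, we get
\[
2\Omega_{12}E=d-\Pi_{12}E,\qquad 2\Omega_{13}E=d-P_{23}\Pi_{12}E .
\]
We insert this and $2\Omega_{23}E=-2d$ into (\ref{cas}). The terms with $d$ cancel,
leaving
\[
E=(1+P_{23})(\delta\ot1)\,\omega,\qquad \omega=(\mu_0\ot1)E\in g\ot g .
\]
The tensor $\omega$ has Casimir eigenvalue $2$. So $\Omega\omega=0$, and
$\omega\in\Lambda_0$ by Lemma \ref{square}. The last equation now says
$e(x)=(X\ot1-1\ot X)\omega$. Since $(X\ot1+1\ot X)\omega\in\Lambda_0=\ker m$, we
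conclude that
\[
D_x=2\,m\big((X\ot1)\omega\big),\qquad\text{that is,}\qquad
\dot\mu=\mu_0r\quad\text{with } r=-2\omega .
\]
By (\ref{Br}), $B_0r=0$. After subtracting this trivial solution we have
$\dot\mu=0$ and $\dot B=0$. Then $\dot\sigma$ vanishes on $\Lambda^2g$ by
(\ref{sig}). It is skew and maps $S^2g$ into $\Lambda^2g$, so it vanishes on
$S^2g$ too. This proves Proposition \ref{key}, and with it Theorem \ref{main}b).

\para{10.}
Next we compare isomorphisms. For $\gamma\in\Gamma$, $a\in1+t(\ker\e)[[t]]$ and a
twist $(s,J)$ put
\[
J^{a,\gamma}=\D(a)\,\gamma(J)\,(a^{-1}\ot a^{-1}).
\]
Then $(s,J^{a,\gamma})$ is a twist. The map $u\mapsto a\gamma(u)a^{-1}$ is a Hopf
algebra isomorphism $U_J\to U_{J^{a,\gamma}}$. The map $x\mapsto a\cdot\gamma(x)$
is an isomorphism $V_J\to V_{J^{a,\gamma}}$ which also respects $B$ and $\sigma$.
The embeddings $\iota$ intertwine these two maps, because
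$\sum(a_{(1)}\cdot y)\,a_{(2)}=ay$ in $U(g)$.

\begin{proposition}\label{iso}
Let $(s,J)$ and $(\bar s,\bar J)$ be twists. Let $\Theta$ be either a Hopf algebra
isomorphism $U_J\to U_{\bar J}$ or an isomorphism $V_J\to V_{\bar J}$. Then
$\Theta$ is induced by a unique $(a,\gamma)$ with $\bar J=J^{a,\gamma}$.
\end{proposition}
\pf
Modulo $t$, $\Theta$ is given by some $\gamma\in\Gamma$. Replacing $J$ by
$\gamma(J)$ we may assume $\gamma=1$. Suppose inductively that
$\Theta\equiv1+t^n\dot\Theta$ and $\bar J\equiv J+t^nj\pmod{t^{n+1}}$. Compare
$\Phi_s=J_RJ_L^{-1}$ with the same equation for $(\bar s,\bar J)$. This shows that
$s\equiv\bar s\pmod{t^n}$ and that $\partial j$ is a multiple of $\varphi_0$. As
$\varphi_0$ is not a coboundary, $\partial j=0$. So $j=r+\partial b$ with
$r\in\Lambda^2g$. After acting on $J$ with $a=1+t^nb$, and changing $\Theta$
accordingly, we have $j=r$.

In the case of $V_J$ the homomorphism property gives
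\[
\dot\Theta\mu_0-\mu_0(\dot\Theta\ot1+1\ot\dot\Theta)=\mu_0r .
\]
The left side is anticommutative and the right side is commutative, so both
vanish. By Lemma \ref{vanish}b), $r=0$. Also $\dot\Theta$ is a derivation, so
$\dot\Theta=\ad v$ with $v\in g$.

In the case of $U_J$, $\dot\Theta$ is a derivation of $U(g)$. By Whitehead's lemma
it is $[v,\cdot\,]$ with $v\in\ker\e$, and we may drop the invariant component of
$v$. Compatibility with the coproducts says that $\partial v-r$ is $g$-invariant.
Here $\partial v$ is symmetric and $r$ is antisymmetric, and neither has an
invariant component. So $r=0$ and $\partial v=0$, and again $v\in g$.

In both cases, acting with $a=1+t^nv$ gives $\Theta\equiv1$ and $\bar J\equiv J$
modulo $t^{n+1}$. The product of all these elements $a$ converges, which proves
existence.

For uniqueness suppose that $J^{a,\gamma}=J$ and that the induced map is the
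identity. Then $\gamma=1$. If $a=1+t^nv+\cdots$, then $\partial v=0$. So $v\in g$
and $\ad v=0$, which forces $v=0$.
\epf

It follows that every Hopf algebra isomorphism $U_J\to U_{\bar J}$ carries
$\iota_J(V)$ onto $\iota_{\bar J}(V)$. Thus $\LL(U)$ is well defined, and parts a)
and c) of Theorem \ref{main} hold. Now suppose that one bracket satisfies the axioms
for two choices of $(B,\sigma)$. Paragraph 7 identifies the two structures, up to the
scale of $B$, with some $V_J$ and $V_{\bar J}$. By Proposition \ref{iso} the
resulting isomorphism $V_J\to V_{\bar J}$ respects $B$ and $\sigma$. This is the
first statement of d).

\para{11.}
The quantum group can be written down directly from the structure constants, by a
construction in the style of \cite{FRT} but without an R-matrix. Let $L$ deform $g$
and let $B^\vee\in L\ot L$ be the tensor inverse to $B$. Choose a basis of $L$. Let
$A(L)$ be the $t$-adically complete algebra generated by the entries of a matrix
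$T=(T_{ij})$ subject to
\begin{equation}\label{frt}
T\mu=\mu\,T_1T_2,\qquad B\,T_1T_2=B,\qquad T_1T_2\,B^\vee=B^\vee,
\end{equation}
where $(T_1T_2)_{ik,jl}=T_{ij}T_{kl}$. Its coproduct is
$\D T_{ij}=\sum_kT_{ik}\ot T_{kj}$. Let $I$ be the kernel of the counit. A
\underline{distribution} at the identity is a linear map $\xi:A(L)\to\Ct$ such that
for each $n$ there is a $k$ with $\xi(I^k)\subset t^n\Ct$.

To prove the rest of d), take $L=V_J$. Give $\CC[\Gamma][[t]]$ its usual coproduct
and the product
\[
(\alpha*\beta)(\gamma)=(\alpha\ot\beta)\big(J^{-1}(\gamma\ot\gamma)J\big).
\]
It is associative because $J_R=\Phi_sJ_L$ and $\Phi_s$ is $\Gamma$-invariant. The
matrix of the representation $V$ satisfies the first two relations (\ref{frt}). It
is invertible, so it also satisfies the third. This gives a bialgebra map
$A(L)\to\CC[\Gamma][[t]]$.

Modulo $t$, the relations say that $\mu_0$, $B_0$ and $B_0^\vee$ intertwine the
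tensor powers of $T$. So then do $\delta=(\mu_0\ot1)(1\ot B_0^\vee)$, $\Pi$ and
$\Omega=-(\mu_0\ot1)(1\ot\delta)$. By Lemma \ref{square} the projector $\Pi_0$ onto
$\Lambda_0$ is a polynomial in $\Omega$. Hence $P=1-2\Pi-2\Pi_0$ is an intertwiner,
which means that the $T_{ij}$ commute. Thus $A(L)/tA(L)$ is the coordinate ring of
the automorphism group scheme of $g$, and by Cartier's theorem this is
$\CC[\Gamma]$. Our map is bijective modulo $t$, both sides are complete and
separated, and the target is torsion free. So it is an isomorphism.

Differentiation at the identity is a Hopf pairing between $U_J$ and
$\CC[\Gamma][[t]]$. Every $u\in U_J$ gives a distribution. The condition for $n=1$
is classical, and the condition for $2n$ follows from that for $n$ because $\D_Ju$ is
a finite sum modulo $t^{2n}$. Conversely, a distribution reduces modulo $t$ to an
element of $U(g)$. Subtracting this element, dividing by $t$ and repeating shows that
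it comes from a unique element of $U_J$. This completes the proof of Theorem
\ref{main}.

\para{12.}
We now identify the algebras $\LL_q(g)$ of \cite{DH,DHGZ}, taken over $\Ct$. Such an
algebra is a $\circ$-submodule of $U_q(g)=U_J$ which deforms $g$ and is stable under
the diagram automorphisms $\tau$. As a module it is isomorphic to $V$, and its
bracket is a module map. So the bracket is $(k_1\mu_0+k_2\nu)J$ with $k_1$ a unit.
Here $\nu$ is the invariant commutative product, which is present only for $sl_n$,
$n\geq3$. In that case $\tau$ is induced by some $(a,\gamma)$ with $\gamma$ outer. By
Schur's lemma it acts on $V$ as a multiple of $a\gamma$. Since $a\gamma$ preserves
$\mu_0J$ and changes the sign of $\nu J$, we get $k_2=0$. Hence
$\LL_q(g)\cong\LL(U_q(g))$, and $\LL_q(g)$ satisfies (Q1)--(Q4).

For $sl_n$, $n\geq3$, the constants follow from the brackets of the basis
$X_{ij},H_k$ of \cite{DHGZ}. We use these in the form given in \cite[\S3]{DG}, with
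both parameters there equal to $\frac12$. Put
\[
\zeta=q-q^{-1},\quad[n]=\frac{q^n-q^{-n}}{\zeta},\quad
\kappa=\frac{q^{n/2}+q^{-n/2}}2,\quad\rho_i=\frac{n+1}2-i,\quad
\ell=\frac{\zeta^2[n]}4 .
\]
For distinct $i,j,k$ one has $[X_{ij}\circ X_{jk}]=\kappa q^{\rho_j}X_{ik}$ and
$[X_{jk}\circ X_{ij}]=-\kappa q^{-\rho_j}X_{ik}$. By (Q2) we can therefore normalize
$B(X_{ij},X_{ji})=q^{i-j}$.

The operator $\sigma$ preserves weights. So the image of $1-\sigma$ contains a vector
$X_{1n}\ot X_{2n}-p\,X_{2n}\ot X_{1n}$ with $p\equiv1\pmod t$. The structure
constants give
\begin{align*}
[X_{1n}\circ[X_{2n}\circ X_{n1}]]&=-\kappa^2q^{1-n}X_{2n},\\
[X_{2n}\circ[X_{1n}\circ X_{n1}]]&=q^{-n}(q\ell-\kappa^2)X_{2n},\\
[X_{1n}\circ[X_{2n}\circ X_{n2}]]&=q^{2-n}(\ell-q\kappa^2)X_{1n},\\
[X_{2n}\circ[X_{1n}\circ X_{n2}]]&=-\kappa^2q^{2-n}X_{1n}.
\end{align*}
Thus (Q3) requires $(p-q)\kappa^2=pq(\ell-\lambda)$ and $(p-q)\kappa^2=\lambda-\ell$.
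Hence $p=q$ and $\lambda=\ell$.

To find $c$ we use the vector $v=(\mu\ot1)(X_{12}\ot B^\vee)$, which is
\begin{align*}
v={}&\kappa\sum_{i\ge3}
\big(q^{\rho_i}X_{1i}\ot X_{i2}-q^{-\rho_i}X_{i2}\ot X_{1i}\big)\\
&+q\,[X_{12}\circ X_{21}]\ot X_{12}+q^{-1}X_{12}\ot[X_{21}\circ X_{12}].
\end{align*}
By (Q4), $\sigma$ is self-adjoint for the pairing $B(1\ot B\ot1)$. By (Q2), $v$ pairs
with $y\ot z$ to give $B(X_{12},[y\circ z])$. So $\sigma v=-v$ by (Q1). We have
$(1\ot B)(v\ot X_{23})=[X_{12}\circ X_{23}]$, and inserting the structure constants,
\begin{align*}
\mu(v)&=[n]\big(2\kappa^2+\tfrac12\zeta^2\big)X_{12},\\
\mu(1\ot\mu)(v\ot X_{23})&=[n]\big(\kappa^2+\tfrac34\zeta^2\big)[X_{12}\circ X_{23}].
\end{align*}
Applying (Q3) to $v\ot X_{23}$ now fixes $c$. The Jacobi identity of $\LL_q(sl_n)$
therefore holds with
\begin{equation}
c=1+\frac{(q-q^{-1})^2}{q^n+q^{-n}+q^2+q^{-2}},\qquad
\lambda=\frac14\,(q-q^{-1})(q^n-q^{-n}).
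\end{equation}

\para{13.}
We close with some consequences for a quantum Lie algebra $L\cong V_J$ deforming $g$,
and with a limitation.
\begin{enumerate}
\item The Yang--Baxter equation is a consequence of the axioms. After adjoining
$\hbar=\sqrt s$, the hexagon equations make $J_{21}^{-1}e^{\hbar\Omega/2}J$ a universal
R-matrix for $U_J$. So $\check R=J^{-1}Pe^{\hbar\Omega/2}J$ is a braiding on $L$,
natural with respect to the bracket. The involution
$\sigma=\check R(\check R^2)^{-1/2}$ is its unitarization in the sense of \cite{Dri89}.

\item In rank at least two the term with $\lambda$ cannot be omitted. Write
$\lambda(s)=\lambda_1s+\cdots$ and let $x,y$ lie in the real span of the coroots.
Apply the coefficient of $s$ in (\ref{P3}), for $J=1$, to $(x\wedge y)\ot y$ and pair
with $x$. With $\varphi=\varphi_0$ in the braces this gives
\[
\lambda_1\big(\langle x,x\rangle\langle y,y\rangle-\langle x,y\rangle^2\big)
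=\{XY,X,Y\}-\{X^2,Y,Y\}.
\]
In a Weyl basis, with real structure constants $N_{\alpha\beta}$, the right side is a
nonzero multiple of
$\sum N_{\alpha\beta}^2\,(\alpha(x)\beta(y)-\alpha(y)\beta(x))^2$, summed over the
pairs of roots whose sum is a root. So $\lambda_1\ne0$. The constants in (Q3) are
unique by paragraph 4, and thus $\lambda=0$ exactly when $s=0$. In that case $c=1$,
$U_J$ is triangular and $L$ is one of Gurevich's algebras. For $U_q(g)$, whose
classical limit is not triangular, $\lambda\neq0$.

\item The Lie bialgebra structure can be read off from the bracket. If
$J=1+tj+\cdots$, then $j$ is a cocycle, $r=j-j_{21}$ lies in $\Lambda^2g$, the
cobracket of $U_J$ is $x\mapsto[\D x,r]$, and
\[
[x\circ y]+[y\circ x]=t\,\mu_0r(x\ot y)+O(t^2).
\]
By Lemma \ref{vanish}b) this determines $r$. Every Lie bialgebra has a quantization
\cite{EK}, so every Lie bialgebra structure on $g$ arises from a quantum Lie algebra.

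\item Simplicity of $g$ is needed. Let $h_1\in g_1$ and $h_2\in g_2$ be nonzero
elements of two simple Lie algebras. The twist $\exp(t\,h_1\ot h_2)$ makes
$U(g_1\oplus g_2)[[t]]$ non-cocommutative but leaves the bracket unchanged.
\end{enumerate}

\end{document}
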